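\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exe}[theo]{Example}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{Sharp cut-norm estimates for nonlocal $p$-Laplacian\\ evolution problems on graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
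We determine how the solution of the nonlocal $p$-Laplacian evolution problem depends on its kernel. For $p\neq2$, the existing estimates involve a Lebesgue norm of the difference of two kernels, and such a norm does not tend to zero along a general convergent graph sequence. We replace it by the operator norm from $L^\infty$ to $L^q$, which for $q=1$ is equivalent to the cut norm. For all $p>1$, $q\in[1,+\infty]$, bounded data and integrable kernels, the $L^q$ error is at most a constant times this norm. For every pair of graphons, the worst-case error is also at least a constant times this norm. For $p=1$ the Lipschitz estimate fails, and the optimal modulus of continuity is $\eps\log(1/\eps)$. We also obtain the optimal rates for unbounded data. As a consequence, a sequence of simple graphs converges to a graphon if and only if, after relabeling, its $p$-Laplacian flows converge uniformly over bounded data.
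\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

Let $\Om=[0,1]$ and $p\in[1,+\infty[$. By a \emph{kernel} we mean a symmetric nonnegative function $K\in L^1(\Om^2)$. This paper is concerned with the dependence on $K$ of the solution to
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
u_t(x,t)=\displaystyle\int_\Om K(x,y)\,|u(y,t)-u(x,t)|^{p-2}\big(u(y,t)-u(x,t)\big)\,dy, & x\in\Om,\ t>0,\\
u(x,0)=g(x), & x\in\Om .
\end{cases}
\end{equation}
When $K$ and $g$ are step functions, \eqref{P} is the $p$-Laplacian flow on a finite weighted graph. A stability estimate with respect to $K$ is therefore an error estimate between a network and its continuum limit.

To treat $p=1$ together with $p>1$, set $\Psi(z)=|z|^{p-1}\sign z$, with $\sign0=0$, and $\nabla v(x,y)=v(x)-v(y)$. For $p>1$, the \emph{flux} of $v\in L^\infty(\Om)$ is $\sigma=\Psi(\nabla v)$. For $p=1$, a flux of $v$ is any antisymmetric measurable $\sigma:\Om^2\to[-1,1]$ that equals $\sign\nabla v$ where $\nabla v\ne0$. We put
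\[
\Delta_p^Kv=\Big\{\int_\Om K(\cdot,y)\sigma(\cdot,y)\,dy\ :\ \sigma\text{ is a flux of }v\Big\}.
\]
For $p>1$ this is a single function, and we use the same notation when $K$ changes sign.

\begin{defi}\label{def:sol}
For $g\in L^\infty(\Om)$, a solution of \eqref{P} is a bounded function $u$ that belongs to $W^{1,1}(0,T;L^1(\Om))$ for every $T>0$ and satisfies $u(0)=g$ and $-u_t(t)\in\Delta_p^Ku(t)$ for a.e.\ $t$.
\end{defi}

Solutions with unbounded data are defined by continuity in Section~\ref{sec:exist}. Throughout, $u$ is the solution with data $(K,g)$ and $u_n$ is the solution with data $(K_n,g_n)$.

\subsection{Contributions}

The main theorem of Hafiene, Fadili and Elmoataz \cite[Section~4]{HFE} states that, for $p>1$, bounded kernels and bounded data,
\begin{equation}\label{eq:old}
\norm{u-u_n}_{C(0,T;L^p)}\le C\big(\norm{g-g_n}_{p}+\norm{K-K_n}_{L^p(\Om^2)}\big),
\end{equation}
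with a constant that grows exponentially in $T$. If $0\le K\le 1$ and $K_n$ represents a simple graph, then $\norm{K-K_n}_{L^1}\ge\int\min(K,1-K)$. So for simple graphs \eqref{eq:old} gives convergence only if the limit is $\{0,1\}$-valued. General graph sequences converge in the much weaker cut norm $\norm{\cdot}_\square$.

We show that the error is governed by the norm $\norm{K-K_n}_{\infty\to q}$ of $K-K_n$ as an integral operator from $L^\infty$ to $L^q$. This norm is at most $\norm{K-K_n}_{L^q}$, and for $q=1$ it is equivalent to the cut norm.

First, for $p>1$, $q\in[1,+\infty]$ and arbitrary integrable kernels, we prove (Theorem~\ref{main})
\begin{equation}\label{eq:new}
\norm{u-u_n}_{C(0,T;L^q)}\le\norm{g-g_n}_q+C_p\,T\,(\osc g)^{p-1}\norm{K-K_n}_{\infty\to q}.
\end{equation}
The case $q=p$ contains \eqref{eq:old}. For $p\ge2$ we have $C_p=1$, which is optimal. For $p<2$ we have $C_p=2/(p-1)$, which has the optimal order as $p\to1$ when $q<+\infty$.

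Secondly, we settle the endpoint $p=1$. For $q<+\infty$, no estimate of the form \eqref{eq:new} holds. It becomes true with one additional logarithm, and this logarithm is attained (Theorem~\ref{main} and Proposition~\ref{prop:log}). For all $p\geq 1$ we deduce the optimal $L^q$ rates in terms of the cut norm for data in $L^r$, $q<r\le+\infty$ (Corollary~\ref{cor:cut} and Proposition~\ref{prop:blocks}).

Thirdly, we prove a converse (Theorem~\ref{converse}). For $p>1$, $q\in[1,+\infty]$ and \emph{every} pair of kernels with values in $[0,1]$,
\begin{equation}\label{eq:equiv}
\sup_{0\le g=g_n\le1}\norm{u-u_n}_{C(0,T;L^q)}\asymp\norm{K-K_n}_{\infty\to q},
\end{equation}
with constants that depend only on $p$ and $T$. Hence the norm in \eqref{eq:new} cannot be weakened.

\subsection{Relation to prior work}

The well-posedness theory for convolution kernels is presented in \cite{AMRT}. Continuum limits on graph sequences were studied by Medvedev \cite{Med} for Lipschitz interactions, and in \cite{HFE,HFCE} for the $p$-Laplacian. The closest work is that of El Bouchairi, Fadili and Elmoataz \cite{EFE}. They extend \eqref{eq:old}, in $L^2$, to $p=1$, source terms, unbounded data and singular kernels of bounded degree, and they treat sparse random graphs. Their stability bounds still involve Lebesgue norms of $K-K_n$. We follow them in relying on accretivity to compare two trajectories. We do not consider source terms or the forward Euler scheme.

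Cut-norm continuity is known for more regular interactions. Zhang, Scott and Du \cite{ZSD} prove it, with rates, for linear diffusion ($p=2$) with a reaction term and kernels of bounded degree. For interacting diffusions with smooth or Lipschitz coefficients, see \cite{OR,BCN,BCW}. The idea of separating the two variables of the interaction by a Fourier expansion, which we use in Lemma~\ref{lem:modulus}, comes from \cite{OR,BCN}. These works do not cover $p<2$, where $\Psi$ is not Lipschitz. We are not aware of an earlier form of \eqref{eq:equiv} for any $p$.

The logarithm at $p=1$ comes from triangular truncation. Its logarithmic growth, the dyadic proof of the upper bound and the use of the Hilbert matrix for the lower bound go back to Kwapie\'n and Pe\l czy\'nski \cite{KP}; see Mishura \cite{Mis} for the cut norm. Since triangular truncation is unbounded, the difference $\Delta_1^Kv-\Delta_1^{K_n}v$ cannot be estimated by a multiple of the cut norm. Our main new step is to round both solutions to a randomly shifted grid and to compare their fluxes with a common flux that has few levels. Shifted grids are a classical device in approximation algorithms \cite{HM}.

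\subsection{Paper organization}

Section~\ref{sec:prelim} introduces the norms and proves the multiplier estimates that we need. Section~\ref{sec:exist} states the well-posedness result. The upper bounds are proved in Section~\ref{sec:cont} and their optimality in Section~\ref{sec:opt}. Section~\ref{sec:disc} deals with the backward Euler scheme, and Section~\ref{sec:graphs} with graph sequences. The appendices contain the proof of well-posedness and two lemmas used for the converse.

\paragraph{Notations}
We write $\norm{\cdot}_q$ for the norm of $L^q(\Om)$ and $\norm{w}_{C(0,T;L^q)}=\sup_{0\le t\le T}\norm{w(t)}_q$. Suprema and infima over $\Om$ are essential ones, and $\osc v=\sup v-\inf v$. The indicator of $A$ is $\chi_A$, and $(a\otimes b)(x,y)=a(x)b(y)$. The degree function of $K$ is $d_K(x)=\int_\Om K(x,y)\,dy$. Finally, $\log^+=\max(\log,0)$.

\section{Prerequisites on graphs and kernels}\label{sec:prelim}

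\subsection{Graph limits and norms}

A \emph{graphon} is a kernel with values in $[0,1]$. A simple graph $G$ on $\{1,\dots,n\}$ is represented by the graphon $K_G$ obtained by dividing $\Om$ into $n$ equal intervals, called cells, and placing the adjacency matrix on the products of cells. A sequence $\{G_n\}_n$ \emph{converges} to a graphon $K$ if the homomorphism density of every finite simple graph in $G_n$ tends to its density in $K$. If $G_n$ has $n$ vertices, this holds if and only if the vertices can be labeled so that $\norm{K_{G_n}-K}_\square\to0$ \cite[Lemma~10.23 and Theorem~11.59]{Lov}.

Here, for $W\in L^1(\Om^2)$ and $W\phi=\int_\Om W(\cdot,y)\phi(y)\,dy$,
\[
\norm{W}_\square=\sup_{A,B\subset\Om}\Big|\int_{A\times B}W\Big|,
\qquad
\norm{W}_{\infty\to q}=\sup_{\norm{\phi}_\infty\le1}\norm{W\phi}_q .
\]
We shall use the standard relations
\begin{equation}\label{eq:norms}
\norm{W}_\square\le\norm{W}_{\infty\to1}\le4\norm{W}_\square,\qquad
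\norm{W}_{\infty\to q}\le\norm{d_{|W|}}_q\le\norm{W}_{L^q},\qquad
\norm{W}_{\infty\to\infty}=\norm{d_{|W|}}_\infty .
\end{equation}
If $W$ is symmetric, $H$ is bounded and antisymmetric, and $\phi$ is bounded, then exchanging $x$ and $y$ gives
\begin{equation}\label{eq:ibp}
\int_\Om\phi(x)\int_\Om W(x,y)H(x,y)\,dy\,dx=\frac12\int_{\Om^2}WH\,\nabla\phi .
\end{equation}

\subsection{Multiplier estimates}

For a bounded measurable $H$ on $\Om^2$, let $\cN(H)\in[0,+\infty]$ be the least constant such that
\[
\Big\|\int_\Om W(\cdot,y)H(\cdot,y)\,dy\Big\|_q\le\cN(H)\,\norm{W}_{\infty\to q}
\]
for all $q\in[1,+\infty]$ and all $W\in L^1(\Om^2)$, symmetric or not, with $\norm{W}_{\infty\to q}<+\infty$. Clearly $\cN(a\otimes b)\le\norm a_\infty\norm b_\infty$. By the theorems of Fubini and Minkowski, $\cN$ is subadditive, also under integrals of uniformly bounded families against finite measures.

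\begin{lem}\label{lem:tri}
\begin{enumerate}
\item If the sets $A_1,B_1,\dots,A_l,B_l$ are pairwise disjoint, then
\[
\cN\Big(\sum_j(\chi_{A_j}\otimes\chi_{B_j}-\chi_{B_j}\otimes\chi_{A_j})\Big)\le1 .
\]
\item If $m:\Om\to\mathbb Z$ takes its values among $2^k$ consecutive integers, then $\cN(\sign\nabla m)\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $s_j,s_j'$ be independent uniform signs. Put $a=\sum_j(s_j\chi_{A_j}+s_j'\chi_{B_j})$ and $b=\sum_j(s_j\chi_{B_j}-s_j'\chi_{A_j})$. Then $|a|,|b|\le1$, and the function in the statement is the expectation of $a\otimes b$.

(ii) We may assume $0\le m<2^k$. Split $\sign\nabla m$ into $k$ terms according to the most significant binary digit at which $m(x)$ and $m(y)$ differ. Each term is of the form (i): the index $j$ runs over the strings of higher digits, and $A_j$ (resp.\ $B_j$) is the set where the string $j$ is followed by $1$ (resp.\ $0$).
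\end{proof}

Given a mesh size $\eta>0$ and a shift $\theta\in[0,1[$, put $R_\theta(z)=\lfloor z/\eta+\theta\rfloor$. For $\beta:\R\to\R$, let $\beta_\eta$ be the piecewise affine interpolant of $\beta$ at the points of $\eta\mathbb Z$.

\begin{lem}\label{lem:round}
\begin{enumerate}
\item For $a,b\in\R$ we have $|\eta(R_\theta(a)-R_\theta(b))-(a-b)|\le\eta$ and
\[
\int_0^1\beta\big(\eta(R_\theta(a)-R_\theta(b))\big)\,d\theta=\beta_\eta(a-b).
\]
\item If $\eta\le M$, there is an integer $k\le2+\log_2(M/\eta)$ such that $R_\theta$ maps every interval of length $M$ into a set of $2^k$ consecutive integers.
\end{enumerate}
\end{lem}

\begin{proof}
The integer $R_\theta(a)-R_\theta(b)$ is either $\lfloor(a-b)/\eta\rfloor$ or $\lceil(a-b)/\eta\rceil$. Its mean over $\theta$ is $(a-b)/\eta$, because $\int_0^1R_\theta(z)\,d\theta=z/\eta$. This gives (i). For (ii), the image has at most $\lceil M/\eta\rceil+1$ elements. Take $k=1+\lfloor\log_2\lceil M/\eta\rceil\rfloor$ and use $\lceil M/\eta\rceil\le2M/\eta$.
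\end{proof}

From now on,
\[
C_p=1\quad\text{for }p\ge2,\qquad C_p=\frac2{p-1}\quad\text{for }1<p<2 .
\]

\begin{lem}\label{lem:mult}
For $p>1$ and $v\in L^\infty(\Om)$, we have $\cN(\Psi(\nabla v))\le C_p(\osc v)^{p-1}$.
\end{lem}

\begin{proof}
By translation and homogeneity, it suffices to prove $\cN(\Psi(\nabla v))\le C_p$ when $0\le v\le1$. Put $\alpha=p-1$. For $s\le r$, let
\[
H_{r,s}=\chi_{\{v>r\}}\otimes\chi_{\{v<s\}}-\chi_{\{v<s\}}\otimes\chi_{\{v>r\}} .
\]
Then $\cN(H_{r,s})\le1$ by Lemma~\ref{lem:tri}(i). We have $\nabla v=\int_0^1H_{r,r}\,dr$ and, for $p>2$,
\[
\Psi(\nabla v)=\iint_{0<s<r<1}H_{r,s}\,\alpha(\alpha-1)(r-s)^{\alpha-2}\,ds\,dr .
\]
Both integrals are taken against probability measures, which settles the case $p\ge2$.

Let $1<p<2$ and $c(z)=\max(-1,\min(z,1))$. Splitting the integral at $\eta=|z|$, one checks that
\[
\Psi(z)=\alpha z+\alpha(1-\alpha)\int_0^1\eta^{\alpha-1}c(z/\eta)\,d\eta,\qquad|z|\le1 .
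\]
Lemma~\ref{lem:round}(i) with $\beta=\sign$ gives $c(\nabla v/\eta)=\int_0^1\sign\nabla R_\theta(v)\,d\theta$. Hence $\cN(c(\nabla v/\eta))\le2+\log_2(1/\eta)$ by Lemmas~\ref{lem:round}(ii) and~\ref{lem:tri}(ii). Integrating in $\eta$, we get
\[
\cN(\Psi(\nabla v))\le\alpha+2(1-\alpha)+\frac{1-\alpha}{\alpha\log2}\le2+\frac{2(1-\alpha)}{\alpha}=\frac2\alpha .\qedhere
\]
\end{proof}

\section{Existence and uniqueness of a solution}\label{sec:exist}

The following facts are known under additional assumptions on the kernel \cite{AMRT,HFE,EFE}. Appendix~\ref{app:exist} verifies them for kernels that are only integrable.

\begin{theo}\label{exist}
Suppose that $p\in[1,+\infty[$, $q\in[1,+\infty]$, $\tau>0$ and $K$ is a kernel.
\begin{enumerate}
\item If $v,\tilde v\in L^\infty(\Om)$, $\xi\in\Delta_p^Kv$ and $\tilde\xi\in\Delta_p^K\tilde v$, then $\norm{v-\tilde v}_q\le\norm{v-\tilde v+\tau(\xi-\tilde\xi)}_q$.
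\item For $f\in L^\infty(\Om)$ there is a unique $v=J_\tau^Kf\in L^\infty(\Om)$ such that $f-v\in\tau\Delta_p^Kv$. It satisfies $\inf f\le v\le\sup f$.
\item For $g\in L^\infty(\Om)$, problem \eqref{P} has a unique solution $u(t)=S_K(t)g$, and $u(t)$ is the limit in $L^2(\Om)$ of $(J^K_{t/N})^Ng$ as $N\to\infty$. If $0\le g\le1$, then $0\le u(t)\le1$ and $|u(t)-g|\le t\,d_K$.
\item The map $S_K(t)$ extends continuously to $L^1(\Om)$, and $\norm{S_K(t)g-S_K(t)\tilde g}_q\le\norm{g-\tilde g}_q$ for all $g,\tilde g\in L^1(\Om)$.
\end{enumerate}
\end{theo}

For $g\in L^1(\Om)$, the solution of \eqref{P} means $S_K(\cdot)g$. By uniqueness and $L^1$ contraction, it coincides with the solution of \cite{HFE} in the setting of that paper.

\section{Consistency of the time-continuous problem}\label{sec:cont}

\subsection{The main estimate}

\begin{theo}\label{main}
Suppose that $K$ and $K_n$ are kernels, $g\in L^\infty(\Om)$, $g_n\in L^1(\Om)$, $T>0$ and $q\in[1,+\infty]$. Put $M=\osc g$ and $\eps=\norm{K-K_n}_{\infty\to q}$, and assume that $0<\eps<+\infty$.
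\begin{enumerate}
\item If $p\in\,]1,+\infty[$, then
\[
\norm{u-u_n}_{C(0,T;L^q)}\le\norm{g-g_n}_q+C_p\,M^{p-1}\,T\eps .
\]
\item If $p=1$ and $q<+\infty$, then
\[
\norm{u-u_n}_{C(0,T;L^q)}\le\norm{g-g_n}_q+11q\,T\eps\Big(1+\log^+\frac M{T\eps}\Big).
\]
If $p=1$ and $q=+\infty$, the same holds with the last term replaced by $T\eps$.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem~\ref{exist}(iv) for $K_n$, we may assume $g_n=g$. Put $W=K-K_n$. Take time steps $\tau_1,\dots,\tau_N>0$ whose sum is at most $T$, and define
\[
v^0=\tilde v^0=g,\qquad v^h=J^K_{\tau_h}v^{h-1},\qquad\tilde v^h=J^{K_n}_{\tau_h}\tilde v^{h-1},\qquad w^h=v^h-\tilde v^h .
\]
By Theorem~\ref{exist}(iii) and Fatou's lemma, it is enough to prove the stated bounds for $X=\max_h\norm{w^h}_q$. The functions $v^h$ and $\tilde v^h$ take their values in $[\inf g,\sup g]$, so that $|w^h|\le M$. There are fluxes $\sigma^h$ of $v^h$ and $\tilde\sigma^h$ of $\tilde v^h$ such that
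\begin{equation}\label{eq:step}
w^h-w^{h-1}=-\tau_h\int_\Om\big(K\sigma^h-K_n\tilde\sigma^h\big)(\cdot,y)\,dy .
\end{equation}

(i) Write $K\sigma^h=K_n\sigma^h+W\sigma^h$ in \eqref{eq:step}, and apply Theorem~\ref{exist}(i) to $K_n$. For all $p\ge1$, this gives
\begin{equation}\label{eq:accr}
\norm{w^h}_q\le\norm{w^{h-1}}_q+\tau_h\Big\|\int_\Om(W\sigma^h)(\cdot,y)\,dy\Big\|_q .
\end{equation}
For $p>1$, Lemma~\ref{lem:mult} then yields
\begin{equation}\label{eq:sumosc}
X\le C_p\,\eps\sum_{h=1}^N\tau_h(\osc v^h)^{p-1}\le C_pM^{p-1}T\eps .
\end{equation}

(ii) For $p=1$, inequality \eqref{eq:accr} gives
\begin{equation}\label{eq:crude}
X\le T\norm{d_{|W|}}_q .
\end{equation}
By \eqref{eq:norms}, this is the claim for $q=+\infty$. Let now $q<+\infty$. We may assume $M>0$.

\emph{Step 1: a common flux.} Fix $\eta\in\,]0,M]$, and put $L=3+\log_2(M/\eta)$ and $\beta(z)=|z|^{q-1}\sign z$. For fixed $h$ and $\theta$, define
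\[
\phi=\beta\big(\eta(R_\theta(v^h)-R_\theta(\tilde v^h))\big),\qquad
H=\sign\nabla\big(R_\theta(v^h)+R_\theta(\tilde v^h)\big).
\]
With $k$ as in Lemma~\ref{lem:round}(ii), the sum $R_\theta(v^h)+R_\theta(\tilde v^h)$ takes its values among $2^{k+1}$ consecutive integers. Hence $\cN(H)\le L$ by Lemma~\ref{lem:tri}(ii). We claim that
\begin{equation}\label{eq:sandwich}
\sigma^h\,\nabla\phi\ \ge\ H\,\nabla\phi\ \ge\ \tilde\sigma^h\,\nabla\phi\qquad\text{a.e.\ on }\Om^2 .
\end{equation}
The three products are symmetric in $(x,y)$, so it suffices to show $\sigma^h\ge H\ge\tilde\sigma^h$ at a point where $\nabla\phi>0$. At such a point, $a=\nabla R_\theta(v^h)$ and $b=\nabla R_\theta(\tilde v^h)$ satisfy $a>b$, and $H=\sign(a+b)$. Since $R_\theta$ is nondecreasing, $a>0$ forces $\sigma^h=1$, and $b<0$ forces $\tilde\sigma^h=-1$. There are three cases.
\begin{itemize}
\item If $a+b>0$, then $a>0$, and $\sigma^h=H=1\ge\tilde\sigma^h$.
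\item If $a+b<0$, then $b<0$, and $\sigma^h\ge-1=H=\tilde\sigma^h$.
\item If $a+b=0$, then $a>0>b$, and $(\sigma^h,H,\tilde\sigma^h)=(1,0,-1)$.
\end{itemize}
This proves \eqref{eq:sandwich}.

\emph{Step 2: averaging over the shift.} Multiply \eqref{eq:step} by $\phi$ and integrate. Using \eqref{eq:ibp}, \eqref{eq:sandwich} and $K,K_n\ge0$, we obtain
\[
\int_\Om(w^h-w^{h-1})\phi\le-\frac{\tau_h}2\int_{\Om^2}WH\,\nabla\phi
=-\tau_h\int_\Om\phi(x)\int_\Om(WH)(x,y)\,dy\,dx .
\]
By Lemma~\ref{lem:round}(i), $|\phi|\le(|w^h|+\eta)^{q-1}$. So H\"older's inequality bounds the right-hand side by $\tau_hL\eps(X+\eta)^{q-1}$, for every $\theta$. By the same lemma, the mean of $\phi$ over $\theta$ is $\beta_\eta(w^h)$. The function $B(z)=\int_0^z\beta_\eta$ is convex, and therefore
\[
\int_\Om B(w^h)-\int_\Om B(w^{h-1})\le\int_\Om(w^h-w^{h-1})\beta_\eta(w^h)\le\tau_hL\eps(X+\eta)^{q-1}.
\]
Moreover, $\beta_\eta$ is odd and nondecreasing, and $\beta_\eta(z)\ge(z-\eta)^{q-1}$ for $z>\eta$. Thus $B(z)\ge(|z|-\eta)_+^q/q$. Summing over the time steps, we find for every $h$ that
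\begin{equation}\label{eq:tail}
\int_\Om(|w^h|-\eta)_+^q\le q\,T\eps\,\Big(3+\log_2\frac M\eta\Big)(X+\eta)^{q-1},\qquad0<\eta\le M .
\end{equation}

\emph{Step 3: choice of the mesh size.} Suppose that $X>(2q-1)\eta$. Then $(X+\eta)^{q-1}\le e(X-\eta)^{q-1}$. For a maximizing $h$, the left-hand side of \eqref{eq:tail} is at least $(X-\eta)^q$, and so $X-\eta\le eqT\eps L$. In all cases, then,
\[
X\le(2q-1)\eta+eq\,T\eps L .
\]
If $T\eps\le M$, take $\eta=T\eps$. The claim follows because $2+3e\le11$ and $e/\log2\le11$. If $T\eps>M$, it follows from $X\le M$.
\end{proof}

\subsection{Rates in the cut norm and unbounded data}

For $1\le q<r\le+\infty$, define
\[
\gamma=\frac{r-q}{q\,(r+p-2)}\quad\text{if }r<+\infty,\qquad\gamma=\frac1q\quad\text{if }r=+\infty .
\]

\begin{cor}\label{cor:cut}
Suppose that $p,q\in[1,+\infty[$ and that $K$ and $K_n$ are kernels.
\begin{enumerate}
\item Let $r\in\,]q,+\infty]$, $\norm g_r\le1$ and $\delta=T\norm{K-K_n}_\square\in\,]0,1/2]$. Then, with $C=C(p,q,r)$,
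\[
\norm{u-u_n}_{C(0,T;L^q)}\le\norm{g-g_n}_q+C
\begin{cases}
\delta^\gamma&\text{if }(p,q)\ne(1,1),\\
\delta\log(1/\delta)&\text{if }p=q=1 .
\end{cases}
\]
\item If $g_n\to g$ in $L^q(\Om)$ and $\norm{K-K_n}_\square\to0$, then $\norm{u-u_n}_{C(0,T;L^q)}\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
For $\lambda\ge1$, let $g^\lambda=\max(-\lambda,\min(g,\lambda))$. For $t\le T$, put $w=S_K(t)g^\lambda-S_{K_n}(t)g^\lambda$. By Theorem~\ref{exist}(iv),
\begin{equation}\label{eq:trunc}
\norm{u(t)-u_n(t)}_q\le\norm{g-g_n}_q+2\norm{g-g^\lambda}_q+\norm w_q .
\end{equation}
We have $|w|\le M:=\osc g^\lambda\le2\lambda$, and we claim that
\begin{equation}\label{eq:bdd}
\norm w_q^q\le C\,\delta\,\lambda^{p+q-2}\qquad\text{if }(p,q)\ne(1,1).
\end{equation}
For $p>1$, this follows from $\norm w_q^q\le M^{q-1}\norm w_1$, Theorem~\ref{main}(i) in $L^1$, and \eqref{eq:norms}. For $p=1<q$, use \eqref{eq:tail} with exponent $1$, which passes to the time-continuous limit:
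\[
\norm w_q^q=q(q-1)\int_0^M\eta^{q-2}\int_\Om(|w|-\eta)_+\,dx\,d\eta
\le4q\,\delta M^{q-1}\Big(3+\frac1{(q-1)\log2}\Big).
\]
For $p=q=1$, Theorem~\ref{main}(ii) gives instead $\norm w_1\le44\,\delta(1+\log(2\lambda/\delta))$.

To prove (i), take $\lambda=1$ if $r=+\infty$. Otherwise $\norm{g-g^\lambda}_q\le\lambda^{1-r/q}$, and we take $\lambda=\delta^{-1/(r+p-2)}$. To prove (ii), let $n\to\infty$ and then $\lambda\to\infty$ in \eqref{eq:trunc}.
\end{proof}

\subsection{An estimate uniform in time}

The factor $T$ in Theorem~\ref{main} cannot be removed in general (see Proposition~\ref{prop:blocks}). It can be removed if one of the two kernels is bounded from below.

\begin{cor}\label{cor:long}
In the setting of Theorem~\ref{main}(i), suppose that $K\ge\kappa>0$. Then
\[
\sup_{t\ge0}\norm{u(t)-u_n(t)}_q\le\norm{g-g_n}_q+C_p\max(1,2^{p-2})\,\frac{M\eps}\kappa .
\]
\end{cor}

\begin{proof}
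Let $v=J_\tau^Kf$, $s<\sup v$ and $E=\{v>s\}$. By \eqref{eq:ibp} with $\phi=\chi_E$,
\[
|E|(\sup f-s)\ge\int_E(f-v)=\tau\int_{E\times E^c}K\Psi(\nabla v)\ge\tau\kappa|E|\int_\Om(s-v)_+^{p-1}.
\]
Letting $s\uparrow\sup v$ gives $\sup f-\sup v\ge\tau\kappa\int(\sup v-v)^{p-1}$. In the same way, $\inf v-\inf f\ge\tau\kappa\int(v-\inf v)^{p-1}$. Adding the two inequalities, we get
\[
\osc f-\osc v\ge\tau\kappa\min(1,2^{2-p})(\osc v)^{p-1}.
\]
By telescoping, the sum in \eqref{eq:sumosc} is at most $\max(1,2^{p-2})M/\kappa$, for any $T$.
\end{proof}

\section{Optimality of the estimates}\label{sec:opt}

\subsection{A lower bound for every pair of kernels}

For fixed $p$ and $T$, consider the worst-case error
\[
\cD_q(K,K_n)=\sup_{0\le g\le1}\norm{S_K(\cdot)g-S_{K_n}(\cdot)g}_{C(0,T;L^q)} .
\]
Since $\cD_q\le1$, a lower bound by a norm of $K-K_n$ requires some normalization of the kernels. Part (i) below, together with Theorem~\ref{main}(i), gives \eqref{eq:equiv}.

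\begin{theo}\label{converse}
There is a constant $c_p>0$, depending only on $p$, such that
\[
\cD_q(K,K_n)\ge c_p\min(T,1)\,\norm{K-K_n}_{\infty\to q}
\]
in each of the following cases:
\begin{enumerate}
\item $p\in\,]1,+\infty[$, $q\in[1,+\infty]$, and $K,K_n$ are graphons;
\item $p\in[1,+\infty[$, $q=1$, and $K,K_n$ are kernels with $d_K\le 1$ and $d_{K_n}\le1$.
\end{enumerate}
\end{theo}

\begin{proof}
Put $W=K-K_n$, $\eps=\norm W_{\infty\to q}$ and $\cD=\cD_q(K,K_n)$. For $p>1$ let $\omega_p$ be the modulus of Lemma~\ref{lem:modulus}, and set $\omega_1=0$. Choose $t_p\in\,]0,1/8]$ such that $\omega_p(t_p)\le2^{-p-4}$, and put $t=\min(T,t_p)$. In both cases $u$ and $u_n$ have the same initial datum $g$, and $w=u-u_n$. By Theorem~\ref{exist}(iii), $u(s)$ and $u_n(s)$ are within $s$ of $g$ in $L^\infty$.

(i) Both $\cD$ and $\eps$ for $q=+\infty$ are the suprema of their values for finite $q$, so we assume $q<+\infty$. By Theorem~\ref{main}(i) and \eqref{eq:norms}, both depend continuously on $K,K_n\in L^q(\Om^2)$. We may therefore assume that $K$ and $K_n$ are step graphons on the same partition into equal cells.

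\emph{Step 1: the initial datum.} The norm $\eps$ is attained at a $\pm1$-valued step function. Hence there is a union of cells $A$ with $\norm{W\chi_A}_q\ge\eps/2$. Let $\zeta(x)\in[0,1[$ be the relative position of $x$ in its cell, and define
\[
g=\zeta\ \text{ on }A,\qquad g=\zeta\bmod\tfrac12\ \text{ on }\Om\setminus A .
\]
Thus $g$ is uniformly distributed in $[\frac12,1]$ on the second half of each cell of $A$, and in $[0,\frac12]$ on every other half-cell. As $\Psi$ is odd, the mean of $\Delta_p^Wg$ over the first half of any cell is the value of $-\frac c2W\chi_A$ on that cell. Here $c=\mathbb E(V-U)^{p-1}$, where $U$ and $V$ are independent and uniform in $[0,\frac12]$ and $[\frac12,1]$. Since $V-U\ge\frac12$ with probability $\frac12$, we have $c\ge2^{-p}$. Jensen's inequality gives
\begin{equation}\label{eq:lowgen}
\norm{\Delta_p^Wg}_q\ge2^{-1/q}\,\frac c2\,\norm{W\chi_A}_q\ge2^{-p-3}\eps .
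\end{equation}

\emph{Step 2: a Lipschitz bound along this trajectory.} We claim that
\begin{equation}\label{eq:lip}
\norm{\Delta_p^{K_n}u(s)-\Delta_p^{K_n}u_n(s)}_q\le\Lambda_p\norm{w(s)}_q,\qquad0\le s\le\tfrac18,
\end{equation}
where $\Lambda_p$ depends only on $p$. For $p\ge2$ this holds with $\Lambda_p=2(p-1)$, because $\Psi$ is $(p-1)$-Lipschitz on $[-1,1]$.

Let $p<2$. Then $|\Psi(a)-\Psi(b)|\le2|a|^{p-2}|a-b|$ for $a\ne0$, as one sees by reducing to $a=1$. The datum $g$ is $\frac12$-spread in the sense of Lemma~\ref{lem:spread}. By that lemma, the distribution of $u(s)$ has a density bounded by $4$. So the symmetric function $Z=2|\nabla u(s)|^{p-2}$ satisfies $\int_\Om Z(x,y)\,dy\le16/(p-1)$. The function on the left of \eqref{eq:lip} is bounded at $x$ by
\[
\int_\Om Z(x,y)\big(|w(x,s)|+|w(y,s)|\big)\,dy .
\]
Schur's test now gives \eqref{eq:lip} with $\Lambda_p=32/(p-1)$.

\emph{Step 3: conclusion.} Subtracting the two equations and integrating in time, we have
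\[
-t\,\Delta_p^Wg=w(t)+\int_0^t\big(\Delta_p^{K_n}u-\Delta_p^{K_n}u_n\big)\,ds+\int_0^t\big(\Delta_p^Wu-\Delta_p^Wg\big)\,ds .
\]
By \eqref{eq:lowgen}, \eqref{eq:lip} and Lemma~\ref{lem:modulus},
\[
2^{-p-3}t\eps\le(1+\Lambda_pt)\cD+\omega_p(t)\,t\eps .
\]
The last term is at most half of the left-hand side, and (i) follows.

(ii) Put $P=\sup_E|\int_{E\times E^c}W|$. We first check that $\eps\le8P$. By approximation in $L^1$, we may assume for this purpose that $W$ is a symmetric step function. Given a step function $\phi$ with $|\phi|\le1$, let $E$ contain the proportion $(1+\phi)/2$ of each cell. Then $4\int_{E\times E^c}W=\int_{\Om^2}W-\langle W\phi,\phi\rangle$. So any two values of $\langle W\phi,\phi\rangle$ differ by at most $8P$. The identity $\langle W\phi,\psi\rangle=\langle W\phi_+,\phi_+\rangle-\langle W\phi_-,\phi_-\rangle$, with $\phi_\pm=(\phi\pm\psi)/2$, then gives $\eps\le8P$.

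Now let $E$ be any measurable set and $g=\chi_E$. Up to time $t$, both $\nabla u$ and $\nabla u_n$ lie in $[\frac12,1]$ on $E\times E^c$. Integrating the equations over $E^c$, we get
\[
\int_{E^c}w(t)=t\int_{E\times E^c}W+\int_0^t\!\int_{E\times E^c}W\big(\Psi(\nabla u)-\Psi(\nabla g)\big)
+\int_0^t\!\int_{E\times E^c}K_n\big(\Psi(\nabla u)-\Psi(\nabla u_n)\big).
\]
For $p=1$ the last two terms vanish. For $p>1$, the first of them is at most $\omega_p(t)t\eps$ in absolute value, by Lemma~\ref{lem:modulus} and $\norm{W\chi_{E\times E^c}}_{\infty\to1}\le\eps$. The second is at most $2(p-1)t\cD$ in absolute value, since $\Psi$ is $2(p-1)$-Lipschitz on $[\frac12,1]$ and $d_{K_n}\le1$. Taking the supremum over $E$ gives
\[
t\eps/8\le tP\le\big(1+2(p-1)t\big)\cD+t\eps/16 ,
\]
which proves (ii).
\end{proof}

\subsection{Sharpness of the constants and exponents}

\begin{prop}\label{prop:blocks}
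\begin{enumerate}
\item For any $p>1$, $q$ and $T$, the constant $C_p$ in Theorem~\ref{main}(i) cannot be replaced by a number smaller than $1$.
\item For any $p,q,r$, the exponent $\gamma$ in Corollary~\ref{cor:cut}(i) cannot be increased. If $p\ge2$ or $r=+\infty$, this remains true within the class of graphons.
\end{enumerate}
\end{prop}

\begin{proof}
Let $|A|=a\le\frac12$, $K=\kappa(\chi_{A\times A^c}+\chi_{A^c\times A})$, $K_n=0$ and $g=g_n=\lambda\chi_A$. Let $z\ge0$ solve $z'=-\Psi(z)$ with $z(0)=1$. Then $u_n(t)=g$ and $u(t)=\lambda a+\lambda z(\kappa\lambda^{p-2}t)(\chi_A-a)$. Hence
\[
\norm{u(T)-u_n(T)}_q=\lambda\big(1-z(\kappa\lambda^{p-2}T)\big)\norm{\chi_A-a}_q .
\]
For (i), take $a=\frac12$, $\lambda=1$ and $\kappa\to0$. The error is asymptotic to $\kappa T/2=T\norm K_{\infty\to q}$.

For (ii), take $T=1$, $\lambda=a^{-1/r}$, $\kappa=\lambda^{2-p}$ and $a\to0$. Then $\norm g_r=1$, and $\delta=2\kappa a(1-a)\asymp a^{1+(p-2)/r}$ tends to $0$. The error is of order $a^{1/q-1/r}\asymp\delta^\gamma$. If $p\ge2$ or $r=+\infty$, then $\kappa\le1$.
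\end{proof}

\begin{prop}\label{prop:log}
For $q\in[1,+\infty[$ there is $a_q>0$ with the following property. For each $T>0$ there are $g=g_n$ with values in $[0,1]$, and pairs of graphons $(K,K_n)$ with $\eps=\norm{K-K_n}_{\infty\to q}>0$ arbitrarily small, such that
\[
\norm{u(T)-u_n(T)}_q\ge\norm{u(T)-u_n(T)}_1\ge a_q\,T\eps
\begin{cases}
\log(1/\eps)&\text{if }p=1,\\
1/(p-1)&\text{if }1<p<2 .
\end{cases}
\]
\end{prop}

\begin{proof}
Identify $\Om$ with $[0,1]\times\{+,-\}$, where each copy of $[0,1]$ carries the measure $ds/2$. For small $\delta>0$, let $k(z)=\delta/z$ if $z\ge\delta$, and $k(z)=0$ otherwise. Define symmetric kernels that vanish within each copy by
\[
K\big((s,+),(s',-)\big)=k(s-s'),\qquad K_n\big((s,+),(s',-)\big)=k(s'-s),
\]
and let $g(s,\pm)=s$. Between the two copies, $K-K_n$ is $\pm\delta$ times the truncated Hilbert kernel $\chi_{\{|s-s'|\ge\delta\}}/(s-s')$. The truncated Hilbert transforms are uniformly bounded on $L^{\max(q,2)}(\R)$ \cite[Chapter~II]{Ste}. Hence $0<\eps\le A_q\delta$ for some constant $A_q\ge1$.

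Write $u_\pm(s,t)=u((s,\pm),t)$. Exchanging the two copies turns $K$ into $K_n$ and preserves $g$. By uniqueness, it turns $u$ into $u_n$. Therefore
\[
\norm{u(T)-u_n(T)}_1\ge\int_0^1(u_--u_+)(s,T)\,ds
=\int_0^T\!\!\int_{[0,1]^2}k(s-s')\,\sigma\big((s,+),(s',-)\big)\,ds\,ds'\,dt,
\]
where $\sigma$ is the flux of $u(t)$ that appears in the equation.

Put $\ell=\log(1/\delta)$ and $\rho=T\ell\delta$, so that $\delta<\rho<1$ for small $\delta$. Since $d_K\le\ell\delta/2$, Theorem~\ref{exist}(iii) gives $u_+(s,t)-u_-(s',t)\ge z-\rho$ for $t\le T$, where $z=s-s'$. So $\sigma\ge(z-\rho)^{p-1}$ if $z>\rho$, and $\sigma\ge-\rho^{p-1}$ if $\delta\le z\le\rho$. It follows that
\[
\norm{u(T)-u_n(T)}_1\ge T\delta\Big(\int_\rho^1(1-z)(z-\rho)^{p-1}\frac{dz}z-\rho^{p-1}\log(T\ell)\Big).
\]
As $\delta\to0$, the bracket equals $\ell-O(\log\ell)$ if $p=1$, and it tends to $1/(p(p-1))$ if $p>1$. We conclude from $\eps\le A_q\delta$ and the monotonicity of $\eps\log(1/\eps)$ near $0$.
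\end{proof}

\begin{rem}
For $p=q=T=1$ and graphons with $\eps\le1/2$, we have shown that $c\,\eps\le\cD_1\le C\eps\log(1/\eps)$. Both orders occur. The upper one is attained in Proposition~\ref{prop:log}. By \eqref{eq:crude}, the lower one is attained whenever $K\ge K_n$.
\end{rem}

\section{Consistency of the time-discrete problem}\label{sec:disc}

Let $0=t_0<\dots<t_N=T$, $\tau_h=t_h-t_{h-1}$ and $\tau=\max_h\tau_h$. The backward Euler scheme for the data $(K_n,g_n)$ is
\[
u_n^0=g_n,\qquad u_n^h=J^{K_n}_{\tau_h}u_n^{h-1}.
\]
Our estimates were proved at the discrete level. The time error thus has to be controlled only for the limit kernel, and no assumption on $K_n$ is needed.

\begin{cor}
In the setting of Theorem~\ref{main}, suppose that $q\in[1,2]$, $g_n\in L^\infty(\Om)$ and $d_K\in L^2(\Om)$. Let $\mathcal E$ be the right-hand side of the estimate in that theorem. Then
\[
\max_h\norm{u(t_h)-u_n^h}_q\le\mathcal E+\tau M^{p-1}\norm{d_K}_2 .
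\]
\end{cor}

\begin{proof}
Let $v^h$ be the iterates for $(K,g)$. The proof of Theorem~\ref{main}, together with Theorem~\ref{exist}(i), gives $\norm{v^h-u_n^h}_q\le\mathcal E$. For the gradient flow of a proper lower semicontinuous convex function $F$ on a Hilbert space, started at $g$, the backward Euler error is at most $\tau\norm\xi$ for any $\xi\in\partial F(g)$ \cite{NSV}. We apply this to the energy \eqref{eq:F} and to $\xi=\int_\Om(K\Psi(\nabla g))(\cdot,y)\,dy$. Indeed $|\xi|\le M^{p-1}d_K$, and $\xi\in\partial F(g)$ by convexity and \eqref{eq:ibp}, which holds for $\phi\in L^2(\Om)$ because $d_K\in L^2(\Om)$.
\end{proof}

\section{Application to graph sequences}\label{sec:graphs}

Let $G_n$ be a simple graph on $\{1,\dots,n\}$ and $\rho_n\in\,]0,1]$. Take $K_n=\rho_n^{-1}K_{G_n}$, and let $g_n$ be the step function of the cell averages of $g$. By uniqueness, $u_n$ is the step function associated with the solution of
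\begin{equation}\tag{$\mathcal P_n$}\label{Pn}
\frac{du_i}{dt}=\frac1{n\rho_n}\sum_{j:\,(i,j)\in E(G_n)}|u_j-u_i|^{p-2}(u_j-u_i),\qquad1\le i\le n,
\end{equation}
which is understood as an inclusion if $p=1$.

\subsection{Networks on dense graphs}

\begin{cor}
Suppose that $p,q\in[1,+\infty[$, $T>0$, $\rho_n=1$ and $K$ is a graphon. Then $\{G_n\}_n$ converges to $K$ if and only if the vertices can be labeled so that $\cD_q(K,K_{G_n})\to0$. With such a labeling, for every $g\in L^q(\Om)$, the solutions of \eqref{Pn} converge to the solution of \eqref{P} in $C(0,T;L^q)$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:cut}(i) with $r=+\infty$, $\norm{K-K_{G_n}}_\square\to0$ implies $\cD_q\to0$. The converse follows from Theorem~\ref{converse}(ii), since $\cD_q\ge\cD_1$. It remains to use the characterization of convergence recalled in Section~\ref{sec:prelim}, and Corollary~\ref{cor:cut}(ii).
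\end{proof}

\subsection{Networks on sparse graphs}

Corollary~\ref{cor:cut} applies whenever $\rho_n^{-1}K_{G_n}$ converges in cut norm to an integrable kernel. Up to labeling, this is the notion of convergence in the theory of sparse graph limits \cite{BCCZ}. We give two examples with explicit rates.

\begin{exe}[Expanders]
Let $G_n$ be $d$-regular, and suppose that all its adjacency eigenvalues except the top one are at most $\lambda$ in absolute value. With $\rho_n=d/n$ and $K=1$, the operator $K-K_n$ has norm at most $\lambda/d$ on $L^2(\Om)$. For $p>1$ and bounded $g$, Corollary~\ref{cor:long} gives
\[
\sup_{t\ge0}\norm{u(t)-u_n(t)}_2\le\norm{g-g_n}_2+C_p\max(1,2^{p-2})\,(\osc g)\,\frac\lambda d .
\]
For Paley graphs, $\lambda/d=O(n^{-1/2})$. In contrast, $\norm{K-K_n}_{L^1}=2(1-d/n)$ does not tend to zero.
\end{exe}

\begin{exe}[Random graphs]
Let $K$ be any kernel, with averages $K_{ij}$ over the products of cells. Let $\bar K_n$ be the step kernel with values $\min(K_{ij},1/\rho_n)$ for $i\ne j$ and $0$ for $i=j$. Join the pairs $i<j$ independently with probability $\rho_n(\bar K_n)_{ij}$, and let $(A_{ij})$ be the adjacency matrix.

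We recall the standard bound on the cut norm. For $s,s'\in\{\pm1\}^n$, the sum $\sum_{i<j}(A_{ij}-\mathbb EA_{ij})(s_is_j'+s_js_i')$ has terms bounded by $2$ and variance at most $2\rho_nn^2\norm K_{L^1}$. By Bernstein's inequality, it exceeds $(12\rho_nn^3\norm K_{L^1})^{1/2}+4n$ with probability at most $e^{-3n}$. A union bound shows that, with probability at least $1-e^{-n}$,
\[
\norm{K-K_n}_{\infty\to1}\le\eps_n:=\norm{K-\bar K_n}_{L^1}+4\sqrt{\frac{\norm K_{L^1}}{n\rho_n}}+\frac4{n\rho_n}.
\]
On this event, for $p>1$,
\[
\norm{u-u_n}_{C(0,T;L^1)}\le\norm{g-g_n}_1+C_p(\osc g)^{p-1}T\eps_n
\]
holds for all bounded $g$ simultaneously, including data that depend on the graph. For $p=1$, Theorem~\ref{main}(ii) applies with $\eps$ replaced by $\eps_n$. We have $\eps_n\to0$ as soon as $n\rho_n\to\infty$ and either $\rho_n\to0$ or $K\le1$. Thus the average degree may diverge arbitrarily slowly, and $d_K$ need not be bounded.
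\end{exe}

\appendix

\section{Proof of Theorem~\ref{exist}}\label{app:exist}

(i) Let $w=v-\tilde v$, $q<+\infty$ and $\beta(z)=|z|^{q-1}\sign z$. Let $\sigma$ and $\tilde\sigma$ be the fluxes that define $\xi$ and $\tilde\xi$. Where $\nabla\beta(w)>0$ we have $\nabla v>\nabla\tilde v$, and hence $\sigma\ge\tilde\sigma$. By \eqref{eq:ibp},
\begin{equation}\label{eq:mono}
\int_\Om(\xi-\tilde\xi)\beta(w)=\frac12\int_{\Om^2}K(\sigma-\tilde\sigma)\nabla\beta(w)\ge0 .
\end{equation}
Thus $\norm w_q^q\le\int(w+\tau(\xi-\tilde\xi))\beta(w)$, and H\"older's inequality gives the claim. The case $q=+\infty$ follows by letting $q\to\infty$.

(ii) The energy
\begin{equation}\label{eq:F}
F(v)=\frac1{2p}\int_{\Om^2}K|\nabla v|^p
\end{equation}
is convex on $L^2(\Om)$, lower semicontinuous by Fatou's lemma, and finite on the dense subspace $L^\infty(\Om)$. We claim that $\partial F(v)\subset\Delta_p^Kv$ for bounded $v$.

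Let $\xi\in\partial F(v)$ and let $\phi$ be bounded. Then $\int\xi\phi$ is at most the one-sided derivative of $F$ at $v$ in the direction $\phi$, which we compute by dominated convergence. For $p>1$ it equals $\int\phi\,\Delta_p^Kv$, whence $\xi=\Delta_p^Kv$. For $p=1$ it equals $\Lambda(\nabla\phi)$, where
\[
\Lambda(Z)=\frac12\int_{\Om^2}K\big(Z\sign\nabla v+|Z|\chi_{\{\nabla v=0\}}\big)
\]
is sublinear and continuous on $L^1(K\,dx\,dy)$. By the Hahn--Banach theorem, the linear form $\nabla\phi\mapsto\int\xi\phi$ extends to a form $Z\mapsto\frac12\int K\sigma Z$ dominated by $\Lambda$. Domination means that, a.e.\ on $\{K>0\}$, we have $|\sigma|\le1$, and $\sigma=\sign\nabla v$ where $\nabla v\ne0$. Set $\sigma=\sign\nabla v$ on $\{K=0\}$, and replace $\sigma$ by its antisymmetric part. Then $\sigma$ is a flux of $v$, and $\xi=\int K\sigma\,dy$ by \eqref{eq:ibp}. This proves the claim.

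Now let $v$ be the unique minimizer of $\frac1{2\tau}\norm{v-f}_2^2+F(v)$. Truncation to $[\inf f,\sup f]$ increases neither term, so $v$ takes its values in this interval. Hence $f-v\in\tau\partial F(v)\subset\tau\Delta_p^Kv$. Uniqueness follows from (i).

(iii) By \cite[Chapters~III and~IV]{Bre}, $(J^K_{t/N})^Ng$ converges in $L^2(\Om)$ to the gradient flow $u(t)$ of $F$. This flow is continuous on $[0,+\infty[$, locally Lipschitz on $]0,+\infty[$, and satisfies $-u_t\in\partial F(u)$ a.e. By (ii), it takes its values in $[\inf g,\sup g]$. Hence $-u_t\in\Delta_p^Ku$ and $|u_t|\le(\osc g)^{p-1}d_K$. So $u$ is a solution and obeys the stated bounds. For two solutions, \eqref{eq:mono} with $q=2$ shows that their $L^2$ distance is nonincreasing, which gives uniqueness.

(iv) For bounded data, the inequality follows from (i), (iii) and Fatou's lemma. The case $q=1$ provides the extension. For general data, truncate $g$ and $\tilde g$ at the same level, which does not increase $|g-\tilde g|$, and use Fatou's lemma again.\qed

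\section{Two lemmas used for the lower bound}

\begin{lem}\label{lem:modulus}
For $p>1$ there is a nondecreasing function $\omega_p$, with $\omega_p(s)\to0$ as $s\to0$, such that for all measurable $v,\tilde v:\Om\to[0,1]$,
\[
\cN\big(\Psi(\nabla v)-\Psi(\nabla\tilde v)\big)\le\omega_p(\norm{v-\tilde v}_\infty).
\]
\end{lem}

\begin{proof}
Extend $\Psi|_{[-1,1]}$ by $\Psi(2-z)$ on $[1,3]$, and then with period $4$. The resulting function is odd, H\"older continuous and of bounded variation on a period. By Zygmund's theorem \cite[Chapter~VI, \S3]{Zyg}, the last two properties imply that its Fourier series converges absolutely. So on $[-1,1]$ we have $\Psi(z)=\sum_{k\ge1}b_k\sin(\pi kz/2)$ with $\sum|b_k|<+\infty$. For $a>0$, the identity
\[
\sin(a\nabla v)=\sin(av)\otimes\cos(av)-\cos(av)\otimes\sin(av)
\]
gives $\cN(\sin(a\nabla v)-\sin(a\nabla\tilde v))\le4\min(1,a\norm{v-\tilde v}_\infty)$. We can therefore take $\omega_p(s)=4\sum_k|b_k|\min(1,\pi ks/2)$.
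\end{proof}

\begin{lem}\label{lem:spread}
Let $p>1$, and let $K$ be a step graphon with cells $\Om_i$. Say that $f:\Om\to[0,1]$ is \emph{$\mu$-spread} if
\[
|\{x\in\Om_i:f(x)\in I\}|\le|\Om_i|\,|I|/\mu
\]
for every $i$ and every interval $I$. If $g$ is $\mu$-spread and $2t<\mu$, then $S_K(t)g$ is $(\mu-2t)$-spread.
\end{lem}

\begin{proof}
It suffices to test the property on open intervals, so it is preserved under a.e.\ limits. By Theorem~\ref{exist}(iii), we only have to show that $v=J_\tau^Kf$ is $(\mu-2\tau)$-spread whenever $f$ is $\mu$-spread and $2\tau<\mu$.

On $\Om_i$ we have $f=v+\tau b_i(v)$, where $b_i(z)=\int_\Om K(x,y)\Psi(z-v(y))\,dy$ is nondecreasing in $z$ and independent of $x\in\Om_i$. Fix $\ell>0$. Let $Q\le1$ be the supremum of $|\{x\in\Om_i:v(x)\in I\}|/|\Om_i|$ over all $i$ and all intervals $I$ of length at most $\ell$. If $0\le z\le z'\le1$ and $z'-z\le\ell$, then
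\[
b_i(z')-b_i(z)\le\int_{-1}^1\Psi'(r)\,\big|\{y:z-r\le v(y)\le z'-r\}\big|\,dr\le2Q .
\]
So on the part of $\Om_i$ where $v\in[z,z']$, the function $f$ lies in an interval of length at most $\ell+2\tau Q$. Since $f$ is $\mu$-spread, we get $\mu Q\le\ell+2\tau Q$, that is, $Q\le\ell/(\mu-2\tau)$.
\end{proof}

\end{document}
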